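\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[unicode]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{{\mathbb{R}^d}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\poly}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\tHs}{{\widetilde H^{s}(\Omega)}}
\newcommand{\pp}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathbf{e}}
\newcommand{\REFINE}{\textsf{REFINE}}
\newcommand{\GREEDY}{\textsf{GREEDY}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal approximation for the integral fractional Laplacian]{Optimal approximation on graded meshes for the integral fractional Laplacian}
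\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study finite element approximation of the Dirichlet problem for $(-\Delta)^s$ on an arbitrary Lipschitz polytope in $\rd$, $d\ge2$. A greedy bisection algorithm gives the energy error $N^{-1/(2(d-1))}$ with $N$ elements, with no logarithmic factor and no H\"older assumption on the solution. Shape-regular meshes cannot do better. We then construct explicit anisotropic simplicial meshes on which elements of degree $k$ attain the full rate $N^{-(k+1-s)/d}$ for data in $H^{k+1-2s}$. This rate is optimal as well. The main tool is an anisotropic regularity estimate, obtained by differentiating the solution along deformations that preserve the polytope.
\end{abstract}

\maketitle

\section{Introduction}

For $0<s<1$, the integral fractional Laplacian is the operator
\[
(-\Delta)^s u(x)=C_{d,s}\,\mathrm{p.v.}\int_\rd\frac{u(x)-u(y)}{|x-y|^{d+2s}}\,dy,
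\]
normalized to have symbol $|\xi|^{2s}$. Given a bounded Lipschitz polytope $\Omega\subset\rd$, $d\ge2$, not necessarily convex, we ask how fast finite elements can approximate the solution of
\begin{equation}\label{eq:Dirichlet}
(-\Delta)^s u=f\ \text{ in }\Omega,\qquad u=0\ \text{ in }\rd\setminus\overline\Omega .
\end{equation}

Borthagaray and Nochetto \cite[Theorem 4.5]{BN} constructed graded bisection meshes $\T$ with $N$ elements on which the piecewise linear Galerkin solution $u_\T$ satisfies
\begin{equation}\label{eq:BN}
\|u-u_\T\|_\tHs\lesssim N^{-\frac1{2(d-1)}}(\log N)^{c}\,\|f\|_{C^\beta(\overline\Omega)} .
\end{equation}
Here $\beta>0$, $\beta\ge\frac d{2(d-1)}-s$, and $c\in\{1,2,3\}$ depends on $d$ and $\beta$. They assume that $u\in C^s(\rd)$, which holds on convex polytopes \cite{RS} but is not available at reentrant corners. They also ask whether anisotropic elements can improve the rate towards $\frac{2-s}d$, the one for smooth functions \cite[Remark 4.8]{BN}.

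A heuristic count shows what to expect. Near a facet, $u$ behaves like $\delta^s$, where $\delta(x)=\dist(x,\pp\Omega)$. The layer $\{\delta<\eps\}$ then carries energy of order $\eps$, and leaving it unresolved produces an error $\eps^{1/2}$. Covering the layer with isotropic elements of size $\eps$ takes $N\approx\eps^{1-d}$ of them. This suggests the rate in \eqref{eq:BN}, but without a logarithm. Flat elements are cheaper. With $n$ layers bounded by $\delta=(i/n)^\mu$ and $n^{d-1}$ elements in each, we have $N\approx n^d$, and the first layer contributes only $n^{-\mu/2}$. For $\mu>2(2-s)$ this is below the interior error $n^{-(2-s)}$. The difficulty is to control tangential derivatives of $u$ near faces of every dimension, and to fit the flat elements together there.

We prove both predictions, for every $s$, $d$ and $\Omega$. On shape-regular meshes built by a greedy algorithm that does not require knowledge of $u$, Theorem \ref{T:greedy} gives
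\begin{equation}\label{eq:main1}
\|u-u_\T\|_\tHs\lesssim N^{-\frac1{2(d-1)}}\,\|f\|_{B^{r_*-s}_{2,\infty}(\Omega)},\qquad r_*:=\frac d{2(d-1)} .
\end{equation}
This class of data contains the one in \eqref{eq:BN}. On explicit anisotropic meshes, and for elements of any degree $k\ge1$, Theorem \ref{T:aniso} gives
\begin{equation}\label{eq:main2}
\|u-u_\T\|_\tHs\lesssim N^{-\frac{k+1-s}d}\,\|f\|_{H^{k+1-2s}(\Omega)} .
\end{equation}
For linear elements, \eqref{eq:main2} raises the exponent in \eqref{eq:BN} from $\frac12$ to $\frac{2-s}2$ when $d=2$, and from $\frac14$ to $\frac{2-s}3$ when $d=3$.

Section \ref{S:spaces} fixes the notation, and Section \ref{S:regularity} contains the regularity estimates. We prove \eqref{eq:main1} in Section \ref{S:greedy} and \eqref{eq:main2} in Section \ref{S:aniso}. Section \ref{S:lower} shows that neither rate can be improved. Related work is discussed next to the corresponding results, mainly in Remarks \ref{R:regularity}, \ref{R:greedy} and \ref{R:aniso}.

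\section{Fractional Sobolev and Besov Spaces}\label{S:spaces}

We fix a conforming triangulation $\T_0$ of $\Omega$ by closed simplices. Constants hidden in $\lesssim$ may depend on $\T_0$, $s$, orders of differentiation, and the parameters $k,\mu,\gamma,t,\tau$ below. In Sections \ref{S:spaces}--\ref{S:aniso} they do not depend on $f$ or on any length scale or frequency. Sets such as $\{\delta<\rho\}$ are understood as subsets of $\Omega$.

For $v,w\in H^s(\rd)$ let
\[
a(v,w):=\frac{C_{d,s}}2\iint_{\rd\times\rd}\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{d+2s}}\,dx\,dy,
\]
so that $|v|_{H^s}^2:=a(v,v)=\int|\xi|^{2s}|\widehat v|^2$. The space $\tHs$ consists of the $v\in H^s(\rd)$ that vanish outside $\Omega$, with norm $\|v\|_\tHs=|v|_{H^s}$. Its dual is $H^{-s}(\Omega)$. The weak solution $u=Gf\in\tHs$ of \eqref{eq:Dirichlet} is defined by $a(u,v)=\langle f,v\rangle$ for all $v\in\tHs$, and $\|Gf\|_\tHs=\|f\|_{H^{-s}(\Omega)}$.

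We use three elementary inequalities. Since $\Omega$ is Lipschitz, $\int_{\rd\setminus\Omega}|x-y|^{-d-2s}dy\gtrsim\delta(x)^{-2s}$, which gives the Hardy inequality
\begin{equation}\label{eq:Hardy}
\|\delta^{-s}v\|_{L^2(\Omega)}\lesssim\|v\|_\tHs\qquad\forall v\in\tHs .
\end{equation}
H\"older's inequality on the Fourier side gives
\begin{equation}\label{eq:mult}
|v|_{H^s}\lesssim\|v\|_{L^2(\rd)}^{1-s/m}\,\|D^mv\|_{L^2(\rd)}^{s/m},\qquad m=1,2.
\end{equation}
Finally, if $v=\sum_iv_i$ and at most $L$ terms are nonzero at any point, then the Cauchy--Schwarz inequality inside the double integral gives
\begin{equation}\label{eq:overlap}
|v|_{H^s}^2\le2L\sum_i|v_i|_{H^s}^2 .
\end{equation}

Let $S_j$, $j\ge0$, be the Fourier multiplier with symbol $\phi(2^{-j}\xi)$, where $\phi$ is smooth and radial, equals $1$ for $|\xi|\le1$, and vanishes for $|\xi|\ge2$. The dyadic blocks of $f$ are $f_0:=S_0f$ and $f_j:=(S_j-S_{j-1})f$. The norm of $f$ in $B^\tau_{2,q}=B^\tau_{2,q}(\rd)$ is the $\ell^q$ norm of $(2^{j\tau}\|f_j\|_{L^2})_{j}$, and $H^\tau=B^\tau_{2,2}$. The spaces on $\Omega$ are defined by restriction. As $Gf$ depends only on $f|_\Omega$, we always regard $f$ as extended to $\rd$ with comparable norm. For $\tau_0<\tau<\tau_1$, summing geometric series shows that
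\begin{equation}\label{eq:split}
2^{J(\tau-\tau_0)}\|f-S_Jf\|_{H^{\tau_0}}+2^{-J(\tau_1-\tau)}\|S_Jf\|_{H^{\tau_1}}\lesssim\|f\|_{B^\tau_{2,\infty}} .
\end{equation}

Given a conforming simplicial mesh $\T$, let $\V^k_\T\subset\tHs$ be the space of continuous piecewise polynomials of degree at most $k$ that vanish on $\pp\Omega$. The Galerkin solution $u_\T$ is the $a$-orthogonal projection of $u$ onto $\V^k_\T$. To bound $u-u_\T$ it is therefore enough to exhibit one good approximant.

\section{Regularity of solutions}\label{S:regularity}

\subsection{Besov and interior regularity}

We start from the following theorem of Borthagaray, Li and Nochetto \cite{BLN}. It completes \cite{BNBesov} and builds on the method of Savar\'e \cite{Savare}.

\begin{theorem}[Besov regularity \cite{BLN}]\label{T:Besov}
Let $\Omega$ be a bounded Lipschitz domain and $0<s<1$. Then
$\|Gf\|_{B^{s+1/2}_{2,\infty}(\rd)}\lesssim\|f\|_{B^{1/2-s}_{2,1}(\Omega)}$.
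\end{theorem}

\begin{lemma}[boundary strips]\label{L:strip}
If $u\in B^{s+1/2}_{2,\infty}$ vanishes outside $\Omega$, then
\[
\|u\|_{L^2(\{\delta<\rho\})}\lesssim\rho^{s+1/2}\|u\|_{B^{s+1/2}_{2,\infty}}\qquad\forall\rho>0.
\]
\end{lemma}
\begin{proof}
We may assume that $\rho$ is small. In each of finitely many Lipschitz charts there is a vector $\nu$ such that $x+\rho\nu$ and $x+2\rho\nu$ lie outside $\Omega$ whenever $\delta(x)<\rho$. At such points $u(x)=u(x)-2u(x+\rho\nu)+u(x+2\rho\nu)$. Since $s+\frac12<2$, this second difference has the asserted bound in $L^2(\rd)$.
\end{proof}

\begin{lemma}[interior regularity]\label{L:interior}
Let $z\in H^s(\rd)$ and $g\in L^2(\rd)$ satisfy $(-\Delta)^sz=g$ in $\Omega$. Then, for all $R>0$,
\begin{align}
\|D^2z\|_{L^2(\{\delta>R\})}&\lesssim R^{s-3/2}\|z\|_{B^{s+1/2}_{2,\infty}}+\|g\|_{H^{2-2s}},\label{eq:int1}\\
\|D^mz\|_{L^2(\{\delta>R\})}&\lesssim R^{s-m}|z|_{H^s}\qquad\text{if $g=0$ and $m\ge1$}.\label{eq:int2}
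\end{align}
Moreover, $z$ is continuous in $\Omega$ if $g$ is bounded, and smooth in $\Omega$ if $g\in\bigcap_mH^m$.
\end{lemma}
\begin{proof}
Let $\Gamma=c|x|^{2s-d}$ be the convolution kernel with symbol $|\xi|^{-2s}$, and let $\chi\in C_c^\infty(B_1)$ equal $1$ near the origin. Write the symbol of $\chi\Gamma\in L^1$ as $|\xi|^{-2s}(1-\omega(\xi))$. Then $\omega$ is locally bounded. It also decays faster than any power, because $|\xi|^{-2s}\omega$ is the symbol of $(1-\chi)\Gamma$, whose derivatives of order two and higher are integrable.

The kernel $\Gamma_R:=\chi(\cdot/R)\Gamma$ has symbol $|\xi|^{-2s}(1-\omega(R\xi))$, so $z=\Gamma_R*(-\Delta)^sz+\omega(RD)z$. As $\Gamma_R$ is supported in $B_R$,
\[
z=\Gamma_R*g+\omega(RD)z\qquad\text{in }\{\delta>R\}.
\]
This gives the last two assertions, and $\|D^2\Gamma_R*g\|_{L^2}\lesssim\|g\|_{H^{2-2s}}$. For \eqref{eq:int1} it remains to note that
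\[
\|D^2\omega(RD)z\|_{L^2}\lesssim\sum_{j\ge0}\min\{4^j,R^{-2}\}\|z_j\|_{L^2}\lesssim R^{s-3/2}\|z\|_{B^{s+1/2}_{2,\infty}} .
\]
Estimate \eqref{eq:int2} follows from $|\xi|^m|\omega(R\xi)|\lesssim R^{s-m}|\xi|^s$.
\end{proof}

\subsection{Anisotropic regularity}\label{S:flags}

By a \emph{face} we mean a closed subsimplex $F$ of $\T_0$ of any dimension $0,\dots,d$, and $x_F$ denotes its barycenter. Let $\K$ be the barycentric subdivision of $\T_0$, and let $\varphi_F$ be the piecewise linear hat function on $\K$ associated with $x_F$. Note that
\begin{equation}\label{eq:hat}
\varphi_F=0\ \text{ on every face that does not contain }F .
\end{equation}
Each $K\in\K$ has vertices $x_{F_0},\dots,x_{F_d}$, where $F_0\subset\dots\subset F_d$ and $\dim F_p=p$. We set
\[
y_p:=\sum_{\dim F\ge p}\varphi_F,\qquad \sigma:=\sum_{F\not\subset\pp\Omega}\varphi_F,\qquad \e_p:=x_{F_p}-x_{F_{p-1}} .
\]
On $K$ we have $x=x_{F_0}+\sum_{p=1}^dy_p\e_p$. Thus the continuous map $y=(y_1,\dots,y_d)$, defined on all of $\overline\Omega$, sends each $K$ affinely onto
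\[
\widehat K:=\{1\ge y_1\ge\dots\ge y_d\ge0\}.
\]
On $K$, the symbols $\pp_p=\e_p\cdot\nabla$ and $\pp^\alpha$ denote derivatives in these coordinates.

If exactly $q$ of the faces $F_p$ lie in $\pp\Omega$, then $\sigma=y_q$ on $K$, where $y_0=1$. We have $\sigma\le1$ and $\sigma\approx\delta$. Indeed, $\sigma$ is Lipschitz and vanishes on $\pp\Omega$ by \eqref{eq:hat}. Conversely, if $q\ge1$, setting $y_q=\dots=y_d=0$ moves a point of $K$ into $F_{q-1}\subset\pp\Omega$ by a distance $\lesssim y_q$.

\begin{lemma}[deformations of $\Omega$]\label{L:deform}
Let $X\colon\rd\to\rd$ be Lipschitz with constant $L$, and assume that $X(x)$ is parallel to $F$ for every face $F\subset\pp\Omega$ and every $x\in F$. In particular, $X$ vanishes at boundary vertices. There is $\theta_0=\theta_0(L,\T_0)\le\frac1{2L}$ such that, for $|\theta|\le\theta_0$, the map $\Phi_\theta:=\mathrm{id}+\theta X$ is a bi-Lipschitz homeomorphism of $\rd$ with $\Phi_\theta(\Omega)=\Omega$.
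\end{lemma}
\begin{proof}
The map is a bi-Lipschitz homeomorphism because $|\theta|L\le\frac12$. Let $F\subset\pp\Omega$ be a face of positive dimension and $b$ one of its barycentric coordinates. The Lipschitz function $\nabla b\cdot X$ vanishes on the face $F\cap\{b=0\}$, so $|\nabla b\cdot X|\le CLb$ on $F$. Hence $b\circ\Phi_\theta\ge0$ on $F$ for small $|\theta|$, that is, $\Phi_\theta(F)\subset F$.

A continuous self-map of a simplex that sends every face into itself is onto, by a standard consequence of Brouwer's theorem. Therefore $\Phi_\theta(\pp\Omega)=\pp\Omega$. By injectivity, a path $\theta\mapsto\Phi_\theta(x)$ with $x\notin\pp\Omega$ never meets $\pp\Omega$. So $\Phi_\theta$ preserves both $\Omega$ and its complement.
\end{proof}

The next theorem identifies the length scales on which $u$ varies near the boundary. Tracking their dependence on the frequency of the data is what allows us to reach \eqref{eq:main2} without loss of derivatives.

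\begin{theorem}[anisotropic regularity]\label{T:regularity}
Let $g=f_j$ be a dyadic block, $\lambda=2^j$, and $u=Gg$. Define
\[
\ell_p:=\min\{y_p+\sigma,\lambda^{-1}\},\qquad\ell^\alpha:=\ell_1^{\alpha_1}\cdots\ell_d^{\alpha_d}.
\]
For every $K\in\K$, every multi-index $\alpha$, every $t<\frac12$ and every $0<\rho\le\lambda^{-1}$,
\begin{equation}\label{eq:regularity}
\|\ell^\alpha\pp^\alpha u\|_{L^2(K\cap\{\sigma<2\rho\})}\lesssim\rho^s(\lambda\rho)^t\,\lambda^{-s}\|g\|_{L^2(\rd)} .
\end{equation}
\end{theorem}
\begin{proof}
We normalize $\lambda^{-s}\|g\|_{L^2}=1$. The location of the spectrum of $g$ gives
\begin{equation}\label{eq:block}
\|g\|_{H^{-s}}\lesssim1,\qquad\|g\|_{B^{1/2-s}_{2,1}}\lesssim\lambda^{1/2},\qquad\|D^mg\|_{L^2}\lesssim\lambda^{m+s}.
\end{equation}

\medskip\noindent{\it Step 1: Vector fields.}
Let $F_0\subset\dots\subset F_d$ be the faces that define $K$, and set $Y_p:=\sum_{i\ge p}\varphi_{F_i}$, so that $Y_p=y_p$ on $K$. Given $c\in[-1,1]^d$, define on $\overline\Omega$
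\[
X:=\min\{1,(3-\lambda\sigma)_+\}\sum_{p=1}^dc_p\min\{Y_p+\sigma,\lambda^{-1}\}\,\e_p .
\]
Then $|X|\lesssim\lambda^{-1}$, $X=0$ where $\sigma\ge3/\lambda$, and $X=\sum_pc_p\ell_p\e_p$ on $K\cap\{\sigma<2\rho\}$. The gradient of $X$ is bounded uniformly in $\lambda$ and $c$. As $\Omega$ is a Lipschitz domain, $X$ extends to $\rd$ with a uniformly bounded Lipschitz constant.

On a face $F\subset\pp\Omega$ we have $\sigma=0$. By \eqref{eq:hat}, $Y_p$ vanishes on $F$ unless $F\supset F_p$, and in that case $\e_p$ is parallel to $F$. Lemma \ref{L:deform} (deformations of $\Omega$) thus applies with a uniform $\theta_0$. For $|\theta|\le\theta_0$ we put $U(\theta):=u\circ\Phi_\theta\in\tHs$.

\medskip\noindent{\it Step 2: Smooth dependence on $\theta$.}
Let $J_\theta:=\det(I+\theta DX)$. Testing the equation for $u$ with $v\circ\Phi_\theta^{-1}$ and changing variables, we find $\mathcal A_\theta U(\theta)=g_\theta$ in $H^{-s}(\Omega)$, where $g_\theta:=J_\theta\,(g\circ\Phi_\theta)$ and
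\begin{gather*}
\langle\mathcal A_\theta w,v\rangle:=\frac{C_{d,s}}2\iint\frac{(w(x)-w(x'))(v(x)-v(x'))}{|x-x'|^{d+2s}}\,Q_\theta(x,x')\,dx\,dx',\\
Q_\theta(x,x'):=J_\theta(x)J_\theta(x')\left|\frac{x-x'}{|x-x'|}+\theta\,\frac{X(x)-X(x')}{|x-x'|}\right|^{-d-2s}.
\end{gather*}
The map $\theta\mapsto Q_\theta\in L^\infty(\R^{2d})$ is smooth, $Q_\theta\gtrsim1$, and each $\theta$-derivative is bounded in terms of the Lipschitz constant of $X$. So $\mathcal A_\theta\colon\tHs\to H^{-s}(\Omega)$ is a smooth family of uniformly invertible operators.

The map $\theta\mapsto g_\theta\in L^2(\Omega)$ is also smooth. By \eqref{eq:block} and $|X|\lesssim\lambda^{-1}$, we have $\|\pp_\theta^mg_\theta\|_{L^2(\Omega)}\lesssim\lambda^s$. For $m\ge1$ this derivative vanishes where $\sigma>3/\lambda$, so \eqref{eq:Hardy} gives $\|\pp_\theta^mg_\theta\|_{H^{-s}(\Omega)}\lesssim1$. The same bound holds for $m=0$, by \eqref{eq:block} and integration from $\theta=0$. Differentiating $\mathcal A_\theta U=g_\theta$ repeatedly, we conclude that $U$ is smooth with values in $\tHs$ and
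\begin{equation}\label{eq:U}
\|U^{(m)}(\theta)\|_\tHs\lesssim1\qquad\forall m\ge0,\ |\theta|\le\theta_0 .
\end{equation}

\medskip\noindent{\it Step 3: Decay at the boundary.}
Let $Z:=L^2(\{\sigma<2\rho\})$. By \eqref{eq:Hardy} and \eqref{eq:U}, $\|U^{(l)}(\theta)\|_Z\lesssim\rho^s$ for every $l$. Since $\delta\circ\Phi_\theta\le\frac32\delta$, Theorem \ref{T:Besov} (Besov regularity), Lemma \ref{L:strip} (boundary strips) and \eqref{eq:block} give the better bound $\|U(\theta)\|_Z\lesssim\rho^s(\lambda\rho)^{1/2}$.

Let $m<l$ and $0<\eta\le\theta_0$. Taylor's formula at $l$ equispaced points of $[0,\eta]$ yields
\[
\eta^m\|U^{(m)}(0)\|_Z\lesssim\sup_\theta\|U(\theta)\|_Z+\eta^l\sup_\theta\|U^{(l)}(\theta)\|_Z .
\]
We take $\eta=\theta_0(\lambda\rho)^{1/(2l)}$, with $l$ so large that $\frac12(1-\frac ml)\ge t$. This gives $\|U^{(m)}(0)\|_Z\lesssim\rho^s(\lambda\rho)^t$.

\medskip\noindent{\it Step 4: Conclusion.}
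By Lemma \ref{L:interior} (interior regularity), $u$ is smooth in $\Omega$, so $U^{(m)}(0)$ can be computed pointwise:
\[
U^{(m)}(0)=\sum_{|\alpha|=m}\frac{m!}{\alpha!}\,c^\alpha\,\ell^\alpha\pp^\alpha u\qquad\text{in }K\cap\{0<\sigma<2\rho\}.
\]
This is a polynomial in $c$, and Step 3 bounds its $L^2$ norm uniformly for $c\in[-1,1]^d$. Each coefficient then obeys the same bound, up to a constant, which is \eqref{eq:regularity}.
\end{proof}

\begin{remark}[comparison with weighted analytic regularity]\label{R:regularity}
For $\lambda=1$, the weights in \eqref{eq:regularity} are of the type found by Faustmann, Marcati, Melenk and Schwab in polygons \cite{FMMS2} and polyhedra \cite{FMMS3}. Their proofs use the Caffarelli--Silvestre extension and treat each kind of vertex, edge and face neighborhood separately. They control the growth of the constants in $|\alpha|$, which we do not need. Theorem \ref{T:regularity} holds in every dimension and is explicit in the frequency. Deducing regularity from smooth dependence on an auxiliary change of variables is a classical idea, known in parabolic theory as Angenent's parameter trick \cite{Angenent}.
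\end{remark}

\section{Adaptive Construction of Graded Meshes}\label{S:greedy}

\subsection{Graded bisection meshes}

In this section $k=1$, and $\T_0$ carries an admissible labeling for bisection in the sense of \cite{Stevenson}. We write $h_T:=|T|^{1/d}$. The call $\REFINE(\T,\M)$ returns the coarsest conforming bisection refinement of $\T$ in which all elements of $\M$ have been bisected. The resulting meshes are uniformly shape-regular, and their size is controlled by the following result of Binev, Dahmen and DeVore \cite{BDD} and Stevenson \cite{Stevenson}.

\begin{lemma}[complexity of bisection]\label{L:bisection}
If $\T$ is obtained from $\T_0$ by successive calls to $\REFINE$ with marked sets $\M_0,\dots,\M_{J}$, then $\#\T-\#\T_0\lesssim\sum_{j=0}^J\#\M_j$.
\end{lemma}

We fix an exponent $\gamma$ with
\begin{equation}\label{eq:gamma}
\frac1d<\gamma<1-\frac1{2(2-s)},
\end{equation}
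which is possible because $d\ge2$ and $s<1$. Given $H\in(0,1]$, we set
\[
\eps:=H^{\frac d{d-1}}=H^{2r_*},\qquad h(x):=\min\big\{H,\ \eps^{1-\gamma}(\eps+\delta(x))^\gamma\big\},
\]
and run the following algorithm, starting from $\T=\T_0$.
\begin{quote}
$\GREEDY(\T,H)$\\
\hspace*{3ex}while $\M:=\{T\in\T:\ h_T>h(x_T)\}\ne\emptyset$\\
\hspace*{6ex}$\T:=\REFINE(\T,\M)$\\
\hspace*{3ex}return $\T$
\end{quote}
Here $x_T$ is the barycenter of $T$. This is the loop of \cite{BN} with a different marking criterion. Like the surrogate estimator in the experiments of \cite{BN}, ours is purely geometric.

\subsection{Adaptive approximation}

\begin{theorem}[optimal error estimate on bisection meshes]\label{T:greedy}
Let $\Omega\subset\rd$, $d\ge2$, be a bounded Lipschitz polytope and $0<s<1$. Then $\GREEDY$ terminates, and its output $\T$ satisfies $\#\T\lesssim H^{-d}$. For every $f\in B^{r_*-s}_{2,\infty}(\Omega)$,
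\[
\|u-u_\T\|_\tHs\lesssim H^{r_*}\|f\|_{B^{r_*-s}_{2,\infty}(\Omega)}\lesssim(\#\T)^{-\frac1{2(d-1)}}\|f\|_{B^{r_*-s}_{2,\infty}(\Omega)} .
\]
\end{theorem}
\begin{proof}
{\it Step 1: Cardinality.}
Every marked element has $h_T>\eps$, and there are finitely many such descendants of $\T_0$. So $\GREEDY$ terminates.

As in \cite{BDDP,BN}, we sort the marked elements into classes $\varrho^d/2<|T|\le\varrho^d$, with $\varrho^d$ a power of $2$. Elements in one class have disjoint interiors. Those with $h_T>H$ number $O(\varrho^{-d})$ per class, hence $O(H^{-d})$ in total. Every other marked element satisfies $\eps+\delta(x_T)<\eps(h_T/\eps)^{1/\gamma}$. It therefore lies in a boundary strip of width $O(\eps(\varrho/\eps)^{1/\gamma})$, and a class contains $O(\eps^{1-d}(\varrho/\eps)^{1/\gamma-d})$ such elements. Since $1/\gamma<d$, the sum over $\varrho>\eps$ is $O(\eps^{1-d})=O(H^{-d})$. Lemma \ref{L:bisection} (complexity of bisection) gives $\#\T\lesssim H^{-d}$.

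Let $T\in\T$, and let $x$ belong to the union $\mathcal N_T$ of the elements that touch $T$. Then $h_T\le H$ and $h_T\le\eps^{1-\gamma}(\eps+\delta(x)+Ch_T)^\gamma$. Absorbing $h_T$ by Young's inequality, we get
\begin{equation}\label{eq:size}
h_T\lesssim h(x)\qquad\forall x\in\mathcal N_T .
\end{equation}

\medskip\noindent{\it Step 2: Smoothing the data.}
Let $\|f\|_{B^{r_*-s}_{2,\infty}}=1$ and $2^J\approx H^{-1}$. By \eqref{eq:split}, replacing $f$ with $S_Jf$ changes $u$ by $O(H^{r_*})$ in $\tHs$, so we make this replacement. Since $\frac12<r_*<2-s$, Theorem \ref{T:Besov} (Besov regularity) and \eqref{eq:split} then give
\begin{equation}\label{eq:A}
A_0:=\|u\|_{B^{s+1/2}_{2,\infty}}\lesssim1,\qquad A_1:=\|f\|_{H^{2-2s}}\lesssim H^{r_*-(2-s)} .
\end{equation}
Put $\Theta(\rho):=\rho^{s-3/2}A_0+A_1$. Lemmas \ref{L:strip} and \ref{L:interior} show that
\[
\|u\|_{L^2(\{\delta<8\rho\})}\lesssim\rho^2\Theta(\rho),\qquad\|D^2u\|_{L^2(\{\delta>\rho/2\})}\lesssim\Theta(\rho).
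\]
The inequality for intermediate derivatives, applied on balls of radius $\rho/2$, adds the bound $\|\nabla u\|_{L^2(\{\rho<\delta<4\rho\})}\lesssim\rho\,\Theta(\rho)$.

\medskip\noindent{\it Step 3: The boundary layer.}
Let $\chi_\rho\in C_c^\infty(\Omega)$ vanish for $\delta\le\rho$, equal $1$ for $\delta\ge2\rho$, and satisfy $|D^m\chi_\rho|\lesssim\rho^{-m}$. Step 2 and \eqref{eq:mult} with $m=2$ give $\|(\chi_\rho-\chi_{2\rho})u\|_\tHs\lesssim\rho^{2-s}\Theta(\rho)$. Summing over $\rho=2^{-l}\eps$, $l\ge1$, we see that $v:=\chi_\eps u$ satisfies
\begin{equation}\label{eq:layer}
\|u-v\|_\tHs\lesssim\eps^{1/2}A_0+\eps^{2-s}A_1 .
\end{equation}
Step 2 also gives $\|D^2v\|_{L^2(\{\delta>\rho\})}\lesssim\Theta(\rho)$ for all $\rho\ge\eps$.

\medskip\noindent{\it Step 4: Error estimate.}
Let $\Pi_\T v\in\V^1_\T$ be the Scott--Zhang interpolant \cite{SZ}. The error $e:=v-\Pi_\T v$ obeys $\|e\|_{L^2(T)}+h_T\|\nabla e\|_{L^2(T)}\lesssim h_T^2\|D^2v\|_{L^2(\mathcal N_T)}$. We split $e$ with the partition of unity formed by the hat functions of $\T$, and use \eqref{eq:overlap}, \eqref{eq:mult} and \eqref{eq:size}:
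\[
\|e\|_\tHs^2\lesssim\sum_{T\in\T}\Big(h_T^{-2s}\|e\|_{L^2(T)}^2+h_T^{2-2s}\|\nabla e\|_{L^2(T)}^2\Big)\lesssim\|h^{2-s}D^2v\|_{L^2(\Omega)}^2 .
\]
Let $L\ge0$ be the first integer with $2^{L\gamma}\eps\ge H$. We have $h\lesssim2^{l\gamma}\eps$ where $\delta\le2^{l+1}\eps$, and $h\le2^{L\gamma}\eps$ everywhere. Therefore
\[
\|e\|_\tHs\lesssim\sum_{l=0}^L(2^{l\gamma}\eps)^{2-s}\,\Theta(2^l\eps)\lesssim\eps^{1/2}A_0\sum_{l\ge0}2^{l(\frac12-(1-\gamma)(2-s))}+H^{2-s}A_1 .
\]
The series converges by \eqref{eq:gamma}. Together with \eqref{eq:layer}, \eqref{eq:A} and $\eps^{1/2}=H^{r_*}$, this gives $\|u-\Pi_\T v\|_\tHs\lesssim H^{r_*}$. The second inequality of the theorem follows from Step 1.
\end{proof}

\begin{remark}[comparison with earlier graded meshes]\label{R:greedy}
If $\beta>0$ and $\beta\ge r_*-s$, then $C^\beta(\overline\Omega)\subset B^{r_*-s}_{2,\infty}(\Omega)$. Theorem \ref{T:greedy} thus covers all the data in \eqref{eq:BN}, as well as nonconvex domains such as the $L$-shaped one tested in \cite{BN}. The a priori estimates on graded meshes in \cite{AB,BLeN} also carry logarithms and rely on $C^s$ regularity. They use the borderline grading $\gamma=1/d$. The logarithm disappears here because estimates with two full derivatives leave room for both strict inequalities in \eqref{eq:gamma}. Combining a global Besov estimate with interior regularity goes back to Dahlke and DeVore \cite{DD}, and the localization in Step 4 is a form of Faermann's \cite{Faermann}.
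\end{remark}

\section{Anisotropic Graded Meshes}\label{S:aniso}

\subsection{Construction}

Let $n\ge2$, $\mu\ge1$ and $\zeta_i:=(i/n)^\mu$. The hyperplanes $y_p\in\frac1n\mathbb Z$ and $y_p-y_{p'}\in\frac1n\mathbb Z$ cut $\widehat K$ into $n^d$ simplices. This is Freudenthal's triangulation \cite{Freudenthal}, in which each cube of side $1/n$ is divided into $d!$ simplices according to the ordering of its local coordinates.

We now apply to every coordinate the increasing piecewise linear map that sends $i/n$ to $\zeta_i$. This transformation preserves $\widehat K$ and is affine on each cube, so it yields a graded triangulation of $\widehat K$. We define $\T_n$ as the pullback of this triangulation to each $K\in\K$ under the map $y$ of Section \ref{S:flags}. Because $y$ is continuous on $\overline\Omega$ and sends $K\cap K'$ onto a subsimplex of $\widehat K$, the mesh $\T_n$ is conforming. It has
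\[
\#\T_n=(d+1)!\;\#\T_0\;n^d
\]
elements.

In the coordinates $y$, an element $T$ lies in a box $\prod_p[\zeta_{i_p},\zeta_{i_p+1}]$, with sides that we call $h_1,\dots,h_d$. Up to a translation and a diagonal scaling by these lengths, $T$ is one of the $d!$ simplices of the unit cube. Since $\zeta_{i_p+1}^{1/\mu}\le y_p^{1/\mu}+1/n$ on $T$, the mean value theorem gives
\begin{equation}\label{eq:hp}
n^{-\mu}\le h_p\lesssim n^{-1}(y_p+n^{-\mu})^{1-1/\mu}\lesssim n^{-1}\qquad\text{at every point of }T .
\end{equation}
Recall also that $\sigma=y_q$ on $K$. Hence
\begin{equation}\label{eq:sigma}
\text{either}\quad\max_T\sigma\le n^{-\mu}\quad\text{or}\quad\max_T\sigma\le2^\mu\min_T\sigma .
\end{equation}

\subsection{Local interpolation}

Let $I_n$ be the Lagrange interpolation operator of degree $k$ on $\T_n$, and let $M:=k+d+1$. The next lemma is a standard anisotropic estimate (cf.\ \cite{Apel}), which we prove in the form we need.

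\begin{lemma}[anisotropic interpolation]\label{L:interp}
If $w$ is smooth on $T\in\T_n$ and $1\le p\le d$, then
\begin{align*}
\|w-I_nw\|_{L^2(T)}&\lesssim\sum_{k+1\le|\alpha|\le M}h^\alpha\|\pp^\alpha w\|_{L^2(T)},\\
\|\pp_p(w-I_nw)\|_{L^2(T)}&\lesssim\sum_{k\le|\alpha|\le M-1}h^\alpha\|\pp^\alpha\pp_pw\|_{L^2(T)},
\end{align*}
where $h^\alpha:=h_1^{\alpha_1}\cdots h_d^{\alpha_d}$.
\end{lemma}
\begin{proof}
By diagonal scaling we may take $h_1=\dots=h_d=1$. The first bound then follows from the Sobolev embedding and the Bramble--Hilbert lemma.

For the second, note that $\e_p$ is now an edge vector of $T$. The Lagrange nodes $z$ for which $z+\e_p/k$ is also a node form a principal lattice of order $k-1$, which is unisolvent for $\poly_{k-1}$. At these nodes, the polynomial $I_nw(\cdot+\e_p/k)-I_nw\in\poly_{k-1}$ is bounded by $\|\pp_pw\|_{L^\infty(T)}$. This difference operator and $\pp_p$ have the same kernel in $\poly_k$, so
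\[
\|\pp_pI_nw\|_{L^\infty(T)}\lesssim\|\pp_pw\|_{L^\infty(T)} .
\]
We apply this to $w-P$ with $P\in\poly_k$, and observe that $\pp_pP$ ranges over $\poly_{k-1}$. The embedding $H^{M-1}(T)\subset L^\infty(T)$ and the Bramble--Hilbert lemma for $\pp_pw$ complete the proof.
\end{proof}

\subsection{Anisotropic approximation}

\begin{theorem}[optimal error estimate on anisotropic meshes]\label{T:aniso}
Let $\Omega\subset\rd$, $d\ge2$, be a bounded Lipschitz polytope, $0<s<1$, $k\ge1$, and $\mu>2(k+1-s)$. The Galerkin solution $u_n\in\V^k_{\T_n}$ satisfies
\begin{equation}\label{eq:aniso}
\|u-u_n\|_\tHs\lesssim(\#\T_n)^{-\frac{k+1-s}d}\,\|f\|_{H^{k+1-2s}(\Omega)} .
\end{equation}
Moreover, for $0<\tau<k+1-s$,
\begin{equation}\label{eq:aniso2}
\|u-u_n\|_\tHs\lesssim(\#\T_n)^{-\frac\tau d}\,\|f\|_{B^{\tau-s}_{2,\infty}(\Omega)} .
\end{equation}
\end{theorem}
\begin{proof}
Put $r:=k+1-s$, and fix $t$ with $r/\mu<t<\frac12$. Removing the frequencies $|\xi|>n$ from $f$ changes $u$ by $O(n^{-r}\|f\|_{H^{r-s}})$ in $\tHs$. To prove \eqref{eq:aniso}, we may thus assume that $\widehat f$ is supported in $\{|\xi|\le n\}$. Then $u$ is smooth in $\Omega$, and $f_j=0$ unless $2^j\le2n$. We set
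\[
c_j:=2^{j(r-s)}\|f_j\|_{L^2},\qquad\text{so that}\quad\sum_jc_j^2\approx\|f\|_{H^{r-s}}^2 .
\]

\medskip\noindent{\it Step 1: Localization to layers.}
Choose $\psi\in C_c^\infty((\frac12,2))$ with $\sum_{i\in\mathbb Z}\psi(2^i\,\cdot)=1$ on $(0,\infty)$. For $i\ge0$ let $\rho_i:=2^{-i}$, $\psi_i:=\psi(\sigma/\rho_i)$ and $\Omega_i:=\{\rho_i/2<\sigma<2\rho_i\}$. The $\psi_i$ add up to $1$ in $\Omega$, and they are Lipschitz and smooth on each $K\in\K$. Define
\[
E_iw:=\begin{cases}\psi_iw-I_n(\psi_iw)&\text{if }\rho_i\ge2n^{-\mu},\\ \psi_iw&\text{if }\rho_i<2n^{-\mu}.\end{cases}
\]
Then $\sum_iE_iu=u-v$ for some $v\in\V^k_{\T_n}$. By \eqref{eq:sigma}, $E_iu$ vanishes unless $2^{-\mu-1}\le\sigma/\rho_i\le2^{\mu+1}$. Hence \eqref{eq:overlap} yields
\begin{equation}\label{eq:layers}
\|u-u_n\|_\tHs^2\lesssim\sum_{i\ge0}\|E_iu\|_\tHs^2 .
\end{equation}
We now fix $i$, write $\rho=\rho_i$, and split the data at the frequency $1/\rho$:
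\[
u=\sum_{j\le i}Gf_j+z_i,\qquad z_i:=G(f-S_if).
\]

\medskip\noindent{\it Step 2: Low frequencies.}
Let $j\le i$ with $\lambda:=2^j\le2n$, and let $\ell_p$ be as in Theorem \ref{T:regularity} (anisotropic regularity). On each $K$ the cutoff $\psi_i$ depends only on $y_q=\sigma$, and $\ell_q\le2\sigma$ if $q\ge1$. So $|\ell^\alpha\pp^\alpha\psi_i|\lesssim1$, and \eqref{eq:regularity} gives
\begin{equation}\label{eq:cutoff}
\|\ell^\alpha\pp^\alpha(\psi_iGf_j)\|_{L^2(K)}\lesssim\rho^s\Lambda,\qquad\Lambda:=(\lambda\rho)^t\lambda^{-r}c_j .
\end{equation}
Note that $\ell_p\ge\rho/2$ on $\Omega_i$. With $\kappa:=n^{-1}\max\{\rho^{-1/\mu},\lambda\}$, we claim that
\begin{equation}\label{eq:low}
\|E_iGf_j\|_{L^2(\Omega)}\lesssim\kappa^{k+1}\rho^s\Lambda,\qquad\|\nabla E_iGf_j\|_{L^2(\Omega)}\lesssim\kappa^k\rho^{s-1}\Lambda .
\end{equation}
If $\rho<2n^{-\mu}$, then $\kappa\gtrsim1$ and \eqref{eq:low} is the case $|\alpha|\le1$ of \eqref{eq:cutoff}. If $\rho\ge2n^{-\mu}$, then $\kappa\le2$ and $\sigma>n^{-\mu}$ on $\Omega_i$. At every point of $T\cap\Omega_i$, \eqref{eq:hp} gives
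\[
h_p\lesssim n^{-1}\rho^{-1/\mu}(y_p+\sigma)\quad\text{and}\quad h_p\lesssim n^{-1},\qquad\text{whence}\quad h_p\lesssim\kappa\,\ell_p .
\]
Thus, for $w=\psi_iGf_j$,
\[
h^\alpha|\pp^\alpha w|\lesssim\kappa^{|\alpha|}\ell^\alpha|\pp^\alpha w|,\qquad h^\alpha|\pp^\alpha\pp_pw|\lesssim\kappa^{|\alpha|}\rho^{-1}\ell^\alpha\ell_p|\pp^\alpha\pp_pw| .
\]
Lemma \ref{L:interp} (anisotropic interpolation) and \eqref{eq:cutoff} now prove \eqref{eq:low}.

Since $\lambda\ge1$ and $\lambda\rho\le1$, we have $\kappa\le n^{-1}\lambda(\lambda\rho)^{-1/\mu}$. From \eqref{eq:low} and \eqref{eq:mult} with $m=1$ we obtain
\begin{equation}\label{eq:low2}
\|E_iGf_j\|_\tHs\lesssim\kappa^r\Lambda\le n^{-r}\,2^{-(i-j)(t-r/\mu)}c_j .
\end{equation}

\medskip\noindent{\it Step 3: High frequencies.}
We have $z_i=0$ unless $\rho>1/n$. We therefore assume $\rho>1/n$, which implies $\rho\ge2n^{-\mu}$. Let $w_i:=(-\Delta)^{-s}(f-S_if)$, defined on $\rd$ by the Fourier transform, and let $b_i:=\sum_{j>i}2^{i-j}c_j$. For every real $m\in[0,k]$,
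\begin{equation}\label{eq:wi}
\||\xi|^m\widehat w_i\|_{L^2}\lesssim\sum_{j>i}2^{-j(k+1-m)}c_j\le\rho^{k+1-m}b_i .
\end{equation}
The function $z_i$ is the $a$-orthogonal projection of $w_i$ onto $\tHs$. Hence $|z_i|_{H^s}$ and $|z_i-w_i|_{H^s}$ are at most $|w_i|_{H^s}\lesssim\rho^{k+1-s}b_i$, and $(-\Delta)^s(z_i-w_i)=0$ in $\Omega$. We use \eqref{eq:Hardy} for $m=0$, and \eqref{eq:int2} together with \eqref{eq:wi} for $m\ge1$, to deduce
\begin{equation}\label{eq:zi}
\|D^mz_i\|_{L^2(\Omega_i)}\lesssim\begin{cases}\rho^{k+1-m}b_i&\text{if }m\le k,\\ \rho^{k+1-m}b_i+\|D^mw_i\|_{L^2(\Omega_i)}&\text{if }m\ge k+1.\end{cases}
\end{equation}

For $m\ge k+1$ we have $D^mw_i=(I-S_i)D^m(-\Delta)^{-s}f$. This is bounded pointwise, uniformly in $i$, by a multiple of the Hardy--Littlewood maximal function $W_m$ of $|D^m(-\Delta)^{-s}f|$. Let $W:=\sum_{m=k+1}^Mn^{k+1-m}W_m$. The maximal theorem and the support of $\widehat f$ give $\|W\|_{L^2}\lesssim\|f\|_{H^{r-s}}$.

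On each $K$ we have $|D^m\psi_i|\lesssim\rho^{-m}$. Since $\rho^{-1}<n$, the product rule and \eqref{eq:zi} show that
\[
\|D^m(\psi_iz_i)\|_{L^2(K)}\lesssim n^{m-k-1}\big(b_i+\|W\|_{L^2(\Omega_i)}\big),\qquad k+1\le m\le M .
\]
By Lemma \ref{L:interp} with $h_p\lesssim1/n$, both $n^{k+1}\|E_iz_i\|_{L^2}$ and $n^k\|\nabla E_iz_i\|_{L^2}$ are $\lesssim b_i+\|W\|_{L^2(\Omega_i)}$. Then \eqref{eq:mult} gives
\begin{equation}\label{eq:high}
\|E_iz_i\|_\tHs\lesssim n^{-r}\big(b_i+\|W\|_{L^2(\Omega_i)}\big).
\end{equation}

\medskip\noindent{\it Step 4: Summation.}
Estimates \eqref{eq:low2} and \eqref{eq:high} combine into
\[
n^r\|E_iu\|_\tHs\lesssim\sum_{j\ge0}2^{-|i-j|(t-r/\mu)}c_j+\|W\|_{L^2(\Omega_i)} .
\]
Because $t>r/\mu$ and the sets $\Omega_i$ have bounded overlap, the right-hand side has $\ell^2$ norm $\lesssim\|f\|_{H^{r-s}}$, by Young's inequality for sequences. In view of \eqref{eq:layers} and $\#\T_n\approx n^d$, this proves \eqref{eq:aniso}.

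For \eqref{eq:aniso2}, take $2^J\approx n$, apply \eqref{eq:aniso} to $S_Jf$ and the energy estimate to $f-S_Jf$, and use \eqref{eq:split}.
\end{proof}

\begin{remark}[comparison with other high-order results]\label{R:aniso}
In two dimensions, algebraically graded anisotropic meshes were analyzed through expansions into edge and corner singularities by von Petersdorff and Stephan \cite{vPS} for boundary integral equations, and by Gimperlein, Stephan and Stocek \cite{GSS} for the fractional Laplacian on polygons. For analytic data and increasing polynomial degree, $hp$ methods converge exponentially on polygons \cite{FMMShp} and on cuboids in $\R^3$ \cite{Bahr}. The latter paper defers general polyhedra to future work. The order $2-s$ has also been reached for smooth problems by multiplying the basis functions by $\delta^s$ \cite{dTFG}. Theorem \ref{T:aniso} uses standard elements of fixed degree on every Lipschitz polytope in every dimension. It needs only the data regularity $H^{k+1-2s}$, and it loses neither a logarithm nor a small power of $\#\T_n$.
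\end{remark}

\section{Optimality of the Rates}\label{S:lower}

We first show that the boundary layer imposes the rate of Theorem \ref{T:greedy} on all shape-regular meshes, whatever the polynomial degree. The same argument shows that the grading in Theorem \ref{T:aniso} is needed.

\begin{proposition}[lower bounds from the boundary layer]\label{P:layer}
Let $0<c_0\le f\le C_0$ in $\Omega$ and $k\ge1$. Then, with constants that also depend on $c_0$ and $C_0$:
\begin{enumerate}
\item[(a)] $\|u-u_\T\|_\tHs\gtrsim(\#\T)^{-\frac1{2(d-1)}}$ for every conforming mesh $\T$, where the constant depends on $\T$ only through its shape regularity;
\item[(b)] $\|u-u_n\|_\tHs\gtrsim n^{-\mu/2}$ on the meshes $\T_n$, for every $\mu\ge1$.
\end{enumerate}
\end{proposition}
\begin{proof}
{\it Step 1: Boundary profile.}
Fix a $(d-1)$-dimensional disc $\Sigma$ compactly contained in a facet of $\Omega$, with inner unit normal $\nu$. Choose $R>0$ so that $B_R(x+R\nu)\subset\Omega$ and $B_R(x-R\nu)\cap\Omega=\emptyset$ for all $x\in\Sigma$.

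We compare $u$ from below with the solution for the datum $c_0$ in the first ball, which is a multiple of $(R^2-|\cdot-x-R\nu|^2)_+^s$ \cite{Getoor}. We compare it from above with the solution for the datum $C_0$ in an annulus that contains $\Omega$ and has the second ball as its hole. This solution belongs to $C^s(\rd)$ by \cite[Proposition 1.1]{RS}. As $u$ is continuous in $\Omega$,
\begin{equation}\label{eq:profile}
u(x+\varrho\nu)\approx\varrho^s\qquad\forall x\in\Sigma,\ 0<\varrho<R .
\end{equation}

\medskip\noindent{\it Step 2: Normal segments.}
If $\eta\le R$ and $P\in\poly_k(\R)$ has $P(0)=0$, we claim that
\[
\int_0^\eta|u(x+\varrho\nu)-P(\varrho)|^2\varrho^{-2s}\,d\varrho\gtrsim\eta .
\]
After scaling, we may assume that $\eta=1$, that \eqref{eq:profile} holds on $(0,1)$, and that the integral is at most $1$. The upper bound in \eqref{eq:profile} then bounds $P$ in $L^2(0,1)$, so $|P(\varrho)|\lesssim\varrho$. Since $s<1$, the lower bound gives $u(x+\varrho\nu)-P(\varrho)\gtrsim\varrho^s$ on a fixed interval $(0,\varrho_0)$. This proves the claim.

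By \eqref{eq:Hardy}, the energy error is therefore $\gtrsim\eta^{1/2}$ as soon as the segment $x+[0,\eta]\nu$ lies in a single element for all $x$ in a subset of $\Sigma$ of at least half its measure.

\medskip\noindent{\it Step 3: Counting.}
Let $\underline h_T$ be the least height of $T$. Suppose that $x\in\Sigma$ lies in a boundary facet of $T$, and that its $d$ barycentric coordinates in this facet are all at least $\vartheta$. Then $x+[0,\vartheta\underline h_T]\nu\subset T$. The points of $\Sigma$ that fail this condition on the coordinates have measure at most $d^2\vartheta|\pp\Omega|$.

In case (a), put $N=\#\T$. By shape regularity, the facets of the elements with $\underline h_T<\vartheta N^{-1/(d-1)}$ have total measure $\lesssim\vartheta^{d-1}$. For a small fixed $\vartheta$, Step 2 thus applies with $\eta=\vartheta^2N^{-1/(d-1)}$. In case (b), \eqref{eq:hp} gives $\underline h_T\gtrsim n^{-\mu}$ for all $T$, and Step 2 applies with $\eta\approx n^{-\mu}$.
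\end{proof}

By part (b), estimate \eqref{eq:aniso} fails for $f=1$ whenever $\mu<2(k+1-s)$. We leave open the single value $\mu=2(k+1-s)$. Our last result concerns arbitrary spaces and arbitrary meshes.

\begin{proposition}[saturation]\label{P:saturation}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\tau>0$ and $N\ge1$. For every subspace $\V\subset\tHs$ of dimension at most $N$ there is $f\ne0$ such that
\[
\inf_{v\in\V}\|Gf-v\|_\tHs\gtrsim N^{-\tau/d}\|f\|_{H^{\tau-s}(\Omega)} .
\]
\item[(b)] Let $k=1$, and let $u\in\tHs\cap C(\rd)\cap C^2(\Omega)$ be nonzero. Then
\[
\|u-u_\T\|_\tHs\ge c(u)\,(\#\T)^{-\frac{2-s}d}
\]
for every conforming simplicial mesh $\T$, with $c(u)>0$ independent of the shapes of the elements.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Place $N+1$ rescaled copies of a fixed smooth bump in disjoint cubes of side $\eta\approx N^{-1/d}$ inside $\Omega$. Every $w$ in their span satisfies $|w|_{H^s}\gtrsim\eta^{-s}\|w\|_{L^2}$, as we see by restricting the double integral to the cubes. It also satisfies $\|w\|_{H^{\tau+s}}\lesssim\eta^{-\tau-s}\|w\|_{L^2}$, by interpolation between integer orders. Choose such a $w\ne0$ that is $a$-orthogonal to $\V$, and let $f=(-\Delta)^sw$. Then $Gf=w$ has distance $|w|_{H^s}$ from $\V$, and $\|f\|_{H^{\tau-s}}\lesssim\eta^{-\tau}|w|_{H^s}$.

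(b) Constants may now depend on $u$. We may assume that $\max u>0$. For small $\epsilon>0$, the function $u+\epsilon|x|^2$ attains its maximum over $\overline\Omega$ at an interior point. Hence $D^2u\le-\epsilon I$ on some ball $B\subset\Omega$. Let $B'$ be the concentric ball of half the radius, and let $\eta=c\,(\#\T)^{-1/d}$. If $c$ is small, the elements of diameter less than $\eta$ have total volume at most $|B'|/2$.

We fill every other element $T$ with chords parallel to a longest edge. The chord through a point has length $(b_1+b_2)\diam T$, where $b_1,b_2$ are the barycentric coordinates associated with the ends of that edge. So the chords shorter than $\vartheta\eta$ occupy at most a fraction $d\vartheta$ of $T$. Fix $\vartheta$ with $d\vartheta|\Omega|\le|B'|/4$. Cut the remaining chords into segments with lengths between $\vartheta\eta$ and $2\vartheta\eta$, and keep those that meet $B'$. For small $c$ they lie in $B$, and they fill a set of measure at least $|B'|/4$.

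Write $u-u_\T=e'+e''$, where $e'$ consists of the frequencies $|\xi|\le1/\eta$. On each of our segments $I$, the function $u_\T$ is affine and $u$ is uniformly concave, whence
\[
\eta^4|I|\lesssim\inf_{P\in\poly_1}\|u-P\|_{L^2(I)}^2\lesssim\eta^4\|D^2e'\|_{L^2(I)}^2+\|e''\|_{L^2(I)}^2 .
\]
Integrating over the segments with Fubini's theorem in each element, we obtain
\[
\eta^4\lesssim\eta^4\|D^2e'\|_{L^2(\rd)}^2+\|e''\|_{L^2(\rd)}^2\lesssim\eta^{2s}\|u-u_\T\|_\tHs^2,
\]
which is the assertion.
\end{proof}

Part (a) shows that no sequence of linear spaces improves the rate \eqref{eq:aniso} on $H^{k+1-2s}(\Omega)$, or attains it on a Sobolev class of lower order. Part (b) shows that, for linear elements, the exponent $\frac{2-s}d$ is best possible for each solution satisfying its hypotheses, even if the mesh is tailored to that solution.

\begin{thebibliography}{99}

\bibitem{AB} G.~Acosta and J.~P. Borthagaray. A fractional Laplace equation: regularity of solutions and finite element approximations. {\em SIAM J. Numer. Anal.}, 55:472--495, 2017.

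\bibitem{Angenent} S.~B. Angenent. Nonlinear analytic semiflows. {\em Proc. Roy. Soc. Edinburgh Sect. A}, 115:91--107, 1990.

\bibitem{Apel} T.~Apel. {\em Anisotropic Finite Elements: Local Estimates and Applications}. Teubner, Stuttgart, 1999.

\bibitem{Bahr} B.~Bahr, M.~Faustmann, C.~Marcati, J.~M. Melenk, and C.~Schwab. Exponential convergence of $hp$-FEM for the integral fractional Laplacian on cuboids. arXiv:2603.09449, 2026.

\bibitem{BDD} P.~Binev, W.~Dahmen, and R.~DeVore. Adaptive finite element methods with convergence rates. {\em Numer. Math.}, 97:219--268, 2004.

\bibitem{BDDP} P.~Binev, W.~Dahmen, R.~DeVore, and P.~Petrushev. Approximation classes for adaptive methods. {\em Serdica Math. J.}, 28:391--416, 2002.

\bibitem{BLeN} J.~P. Borthagaray, D.~Leykekhman, and R.~H. Nochetto. Local energy estimates for the fractional Laplacian. {\em SIAM J. Numer. Anal.}, 59, 2021. arXiv:2005.03786.

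\bibitem{BLN} J.~P. Borthagaray, W.~Li, and R.~H. Nochetto. Quasi-linear fractional-order operators in Lipschitz domains. {\em SIAM J. Math. Anal.}, 56, 2024. arXiv:2305.17818.

\bibitem{BN} J.~P. Borthagaray and R.~H. Nochetto. Constructive approximation on graded meshes for the integral fractional Laplacian. arXiv:2109.00451, 2021.

\bibitem{BNBesov} J.~P. Borthagaray and R.~H. Nochetto. Besov regularity for the Dirichlet integral fractional Laplacian in Lipschitz domains. {\em J. Funct. Anal.}, 284, 2023. arXiv:2110.02801.

\bibitem{DD} S.~Dahlke and R.~A. DeVore. Besov regularity for elliptic boundary value problems. {\em Comm. Partial Differential Equations}, 22:1--16, 1997.

\bibitem{dTFG} F.~del Teso, S.~Fronzoni, and D.~G\'omez-Castro. Finite elements with weighted bases for the fractional Laplacian. arXiv:2511.01727, 2025.

\bibitem{Faermann} B.~Faermann. Localization of the Aronszajn--Slobodeckij norm and application to adaptive boundary element methods. Part II. The three-dimensional case. {\em Numer. Math.}, 92:467--499, 2002.

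\bibitem{FMMS2} M.~Faustmann, C.~Marcati, J.~M. Melenk, and C.~Schwab. Weighted analytic regularity for the integral fractional Laplacian in polygons. {\em SIAM J. Math. Anal.}, 54:6323--6357, 2022.

\bibitem{FMMShp} M.~Faustmann, C.~Marcati, J.~M. Melenk, and C.~Schwab. Exponential convergence of $hp$-FEM for the integral fractional Laplacian in polygons. {\em SIAM J. Numer. Anal.}, 61, 2023. arXiv:2209.11468.

\bibitem{FMMS3} M.~Faustmann, C.~Marcati, J.~M. Melenk, and C.~Schwab. Weighted analytic regularity for the integral fractional Laplacian in polyhedra. arXiv:2307.11679, 2023.

\bibitem{Freudenthal} H.~Freudenthal. Simplizialzerlegungen von beschr\"ankter Flachheit. {\em Ann. of Math.}, 43:580--582, 1942.

\bibitem{Getoor} R.~K. Getoor. First passage times for symmetric stable processes in space. {\em Trans. Amer. Math. Soc.}, 101:75--90, 1961.

\bibitem{GSS} H.~Gimperlein, E.~P. Stephan, and J.~Stocek. Corner singularities for the fractional Laplacian and finite element approximation. Preprint, 2019.

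\bibitem{RS} X.~Ros-Oton and J.~Serra. The Dirichlet problem for the fractional Laplacian: regularity up to the boundary. {\em J. Math. Pures Appl.}, 101:275--302, 2014.

\bibitem{Savare} G.~Savar\'e. Regularity results for elliptic equations in Lipschitz domains. {\em J. Funct. Anal.}, 152:176--201, 1998.

\bibitem{SZ} L.~R. Scott and S.~Zhang. Finite element interpolation of nonsmooth functions satisfying boundary conditions. {\em Math. Comp.}, 54:483--493, 1990.

\bibitem{Stevenson} R.~Stevenson. The completion of locally refined simplicial partitions created by bisection. {\em Math. Comp.}, 77:227--241, 2008.

\bibitem{vPS} T.~von Petersdorff and E.~P. Stephan. Regularity of mixed boundary value problems in $\R^3$ and boundary element methods on graded meshes. {\em Math. Methods Appl. Sci.}, 12:229--249, 1990.

\end{thebibliography}
\end{document}
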